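\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Rough bilinear singular integrals]{Rough Bilinear Singular Integrals
via a Linear Square Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 42B20, 42B25}

\begin{abstract}
We give a short proof of the theorem of Grafakos, He, and Honz\'\i k that the
bilinear singular integral $T_\Om$ associated with a bounded function $\Om$ of
mean zero on $\Sp^{2n-1}$ maps $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to
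$L^p(\R^n)$ for all $1<p_1,p_2<\infty$, $1/p=1/p_1+1/p_2$. Polar coordinates in
only one of the two variables of the kernel, followed by H\"older's inequality,
reduce the theorem to a linear square function estimate, which comes from
Plancherel's theorem on the line. We use no wavelets, no dyadic decomposition
of the kernel, no bilinear Calder\'on--Zygmund theory, and no multilinear
interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on and Zygmund \cite{CZ} discovered that a homogeneous singular
integral can be bounded on $L^p$ without any smoothness of its kernel.
Duoandikoetxea and Rubio de Francia \cite{DR} later showed how to obtain such
bounds by combining the decay of a Fourier transform with a maximal inequality.

The bilinear problem goes back to Coifman and Meyer \cite{CM1}. Let $\Om$ be an
integrable function on $\Sp^{2n-1}$ with integral zero, put
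$$
K(y,z)=\frac{\Om\big((y,z)/|(y,z)|\big)}{|(y,z)|^{2n}},\qquad y,z\in\R^n,
$$
and for Schwartz functions $f,g$ on $\R^n$ define
$$
T_\Om(f,g)(x)=\textup{p.v.}\int_{\R^n}\int_{\R^n}K(y,z)f(x-y)g(x-z)\,dy\,dz .
$$
Kernels with some regularity were treated in \cite{CM1}, by Kenig and Stein
\cite{KS}, and by Grafakos and Torres \cite{GT}. Our purpose is to give a simple
proof of the following theorem of Grafakos, He, and Honz\'\i k
\cite[Theorem 1]{GHH}, in which no regularity is assumed.

\begin{theorem}\label{Main}
Let $n\ge1$, $1<p_1,p_2<\infty$, and $1/p=1/p_1+1/p_2$. There is a constant
$C=C(n,p_1,p_2)$ such that
$$
\|T_\Om(f,g)\|_{L^p}\le C\|\Om\|_{L^\infty}\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}
$$
for every $\Om\in L^\infty(\Sp^{2n-1})$ with integral zero and all Schwartz
functions $f,g$ on $\R^n$.
\end{theorem}

The proof in \cite{GHH} starts from a double dyadic decomposition of $K$. A
wavelet expansion and a combinatorial argument show that the
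$L^2\times L^2\to L^1$ norms of the pieces decay, and the other exponents are
reached through bilinear Calder\'on--Zygmund theory and multilinear
interpolation. This method was refined by Grafakos, He, and Slav\'\i kov\'a
\cite{GHS}, by He and Park \cite{HP}, and by Dosidis and Slav\'\i kov\'a
\cite{DS}, who obtained the optimal open range of exponents for $\Om\in L^q$,
$q>1$. Bhojak and Shrivastava \cite{BS} found a proof without wavelets. They
derive the decay from local Fourier series, oscillatory integrals, and a
counting argument, and then also appeal to bilinear Calder\'on--Zygmund theory
and multilinear interpolation. More recently, $\Om\in L\log L$ was treated by
Dan and Xue \cite{DX} for $n=1$ and $p>1$, using uniform bounds for bilinear
Hilbert transforms, and by Cen \cite{Cen} for all $n$ and $p\ge1$, using radial
averages of square functions together with a local Fourier decay estimate.

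Our observation is that for Theorem \ref{Main} no bilinear decay estimate is
needed. Write $z=t\theta$ with $\theta\in\Sp^{n-1}$ and leave $y$ alone. By
homogeneity, $t^nK(\cdot,t\theta)$ is the $L^1$-normalized dilate
$\phi^\theta_t$ of the slice $\phi^\theta=K(\cdot,\theta)$. Hence
\begin{equation}\label{polar}
\begin{split}
\int_{|z|>1}\int_{\R^n}&K(y,z)f(x-y)g(x-z)\,dy\,dz\\
&=\int_{\Sp^{n-1}}\int_1^\infty(\phi^\theta_t*f)(x)\,g(x-t\theta)\,
\frac{dt}{t}\,d\theta .
\end{split}
\end{equation}
H\"older's inequality in $(t,\theta)$ now separates $f$ from $g$. The function
$g$ contributes a maximal function, and all the roughness of $K$ is left in a
linear operator acting on $f$. We bound this operator in Section \ref{S2} and
deduce a pointwise estimate for $T_\Om$ in Section \ref{S3}. In Section
\ref{S4} we conclude as one does for a smooth multiplier.

Several of the ideas we use are known. The splitting in Section \ref{S4} is the
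paraproduct decomposition of Coifman and Meyer \cite{CM2}; see
\cite[Section 7.5]{G}. That an average over dilations can replace smoothness, as
in Lemma \ref{ray}, is familiar from the theory of Littlewood--Paley functions
with rough kernels; see \cite{CM2} and Sato \cite{Sato}. Sato and Yabuta
\cite{SY} applied that theory to multilinear paraproducts. The interpolation in
Proposition \ref{square} follows the principle of \cite{DR}. What appears to be
new is the reduction of Theorem \ref{Main} to these ideas by means of
\eqref{polar}.

We now fix notation. We take $\Om$ to be a Borel function with $|\Om|\le1$
everywhere, and write $T=T_\Om$. Constants $C$ depend only on $n$ and on the
exponents. The measure $d\theta$ is surface measure on $\Sp^{n-1}$ (counting
measure if $n=1$). We set $q'=q/(q-1)$, $\phi_t(y)=t^{-n}\phi(y/t)$, and
$\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The \emph{spectrum} of $f$ is the
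support of $\wh f$. We denote by $\M$ the Hardy--Littlewood maximal operator
and put $\M_ru=(\M(|u|^r))^{1/r}$, so that $\M u\le\M_ru$ for $r\ge1$. Recall
that
\begin{equation}\label{maj}
\sup_{t>0}\,\Phi_t*|u|\le C_a\,\M u\qquad\text{if }\ \Phi(y)=(1+|y|)^{-a},\ a>n .
\end{equation}
Fix a smooth $\alpha$ on $\R^n$ with $\alpha(\xi)=1$ for $|\xi|\le1$ and
$\alpha(\xi)=0$ for $|\xi|\ge2$. For $k\in\Z$ let
$\wh{S_kf}(\xi)=\alpha(2^{-k}\xi)\wh f(\xi)$ and $\De_k=S_k-S_{k-1}$. Then
$S_kf$ has spectrum in $\{|\xi|\le2^{k+1}\}$, and $\De_kf$ has spectrum in
$\{2^{k-1}\le|\xi|\le2^{k+1}\}$.

We quote three classical facts, all from the linear theory.

\medskip\noindent
\textbf{(A)} \emph{If $1<q<\infty$ and $1\le r<\min(q,2)$, then}
$$
\Big\|\Big(\sum_k(\M_r\De_kf)^2\Big)^{1/2}\Big\|_{L^q}
+\Big\|\sup_k\M_rS_kf\Big\|_{L^q}\le C\|f\|_{L^q}.
$$
For the first term, combine the Fefferman--Stein theorem \cite{FS} that $\M$ is
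bounded on $L^{q/r}(\ell^{2/r})$ with the Littlewood--Paley inequality. For the
second, use $|S_kf|\le C\M f$ and the maximal theorem.

\medskip\noindent
\textbf{(B)} (Riesz--Thorin theorem for mixed norms \cite{BP}; see also
\cite[Theorems 4.1.2, 5.1.1, 5.1.2]{BL}.) \emph{Let $Y$ be a $\sigma$-finite
measure space, and let $U$ be a linear operator taking functions on $\R^n$ to
functions on $\R^n\times\Z\times Y$. Suppose that
\begin{equation}\label{mixed}
\Big\|\Big(\sum_k\|Uf(x,k,\cdot)\|_{L^s(Y)}^2\Big)^{1/2}\Big\|_{L^q(dx)}
\le C\|f\|_{L^q}
\end{equation}
holds for two pairs $(q,s)\in(1,\infty)\times[1,\infty]$. Then it holds
whenever $(1/q,1/s)$ lies on the segment joining the two corresponding points.}

\medskip\noindent
\textbf{(C)} (Converse Littlewood--Paley inequality \cite[Lemma 7.5.2(b)]{G}.)
\emph{Let $0<p<\infty$. If finitely many functions $F_k\in L^2(\R^n)$ are given
and $F_k$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then}
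$$
\Big\|\sum_kF_k\Big\|_{L^p}
\le C_{n,p}\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_{L^p}.
$$

\section{Estimates for slices of the kernel}\label{S2}

The slices $\phi^\theta(y)=K(y,\theta)$, $\theta\in\Sp^{n-1}$, satisfy
\begin{equation}\label{size}
|\phi^\theta(y)|\le(1+|y|^2)^{-n},\qquad y\in\R^n.
\end{equation}
In this section we use nothing else about them.

\begin{lemma}\label{ray}
For all $\theta\in\Sp^{n-1}$ and $\xi\in\R^n\setminus\{0\}$,
$$
\int_0^\infty|\wh{\phi^\theta}(t\xi)|^2\,dt\le\frac{C}{|\xi|}.
$$
\end{lemma}

\begin{proof}
Since \eqref{size} is invariant under rotations of $y$, we may assume that
$\xi=|\xi|e_1$. Then $\wh{\phi^\theta}(t\xi)=\wh h(t|\xi|)$, where
$$
h(y_1)=\int_{\R^{n-1}}\phi^\theta(y_1,w)\,dw
$$
(and $h=\phi^\theta$ if $n=1$). By \eqref{size},
$|h(y_1)|\le C(1+y_1^2)^{-(n+1)/2}$. Plancherel's theorem on $\R$ therefore
bounds the integral by $|\xi|^{-1}\|h\|_{L^2}^2\le C|\xi|^{-1}$.
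\end{proof}

From now on $1<r<2$ and $s=r'$; the value of $r$ will be chosen in Section
\ref{S4}. For $k\in\Z$ we define
$$
A_ku(x)=\Big(\int_{\Sp^{n-1}}\int_1^\infty
\big|(\phi^\theta_{2^{-k}t}*u)(x)\big|^s\,dt\,d\theta\Big)^{1/s}.
$$
The measure here is $dt$ and not $dt/t$. This extra power of $t$ is the gain
provided by Lemma \ref{ray}.

\begin{prop}\label{square}
If $r<q<s$, then
$$
\Big\|\Big(\sum_k(A_k\De_kf)^2\Big)^{1/2}\Big\|_{L^q}\le C\|f\|_{L^q}.
$$
\end{prop}

\begin{proof}
Give $Y=(1,\infty)\times\Sp^{n-1}$ the measure $dt\,d\theta$. The assertion is
\eqref{mixed} for the linear operator
$$
Uf(x,k,t,\theta)=(\phi^\theta_{2^{-k}t}*\De_kf)(x).
$$
By Plancherel's theorem and Lemma \ref{ray},
\begin{align*}
\sum_k\int_Y\|\phi^\theta_{2^{-k}t}*\De_kf\|_{L^2}^2\,dt\,d\theta
&=\sum_k\int_{\R^n}|\wh{\De_kf}(\xi)|^2
\int_Y|\wh{\phi^\theta}(2^{-k}t\xi)|^2\,dt\,d\theta\,d\xi\\
&\le C\sum_k\int_{\R^n}|\wh{\De_kf}(\xi)|^2\,\frac{2^k}{|\xi|}\,d\xi
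\le C\|f\|_{L^2}^2 .
\end{align*}
Thus \eqref{mixed} holds for the pair $(2,2)$. Next, \eqref{size} and
\eqref{maj} give
$$
|Uf(x,k,t,\theta)|\le C\,\M\De_kf(x),
$$
so by (A) the estimate \eqref{mixed} holds for every pair $(q_0,\infty)$ with
$1<q_0<\infty$. By (B) it holds for $(q,s)$ whenever
$$
\frac1q=\frac2s\cdot\frac12+\Big(1-\frac2s\Big)\frac1{q_0}.
$$
As $1/q_0$ runs through $(0,1)$, this number runs through $(1/s,1/r)$.
\end{proof}

\section{Boundedness: a pointwise estimate}\label{S3}

Let $B$ be the closed unit ball of $\R^{2n}$. Since $\Om$ has integral zero,
for Schwartz functions $u,v$ we have
\begin{equation}\label{abs}
T(u,v)(x)=\iint K(y,z)\big[u(x-y)v(x-z)-u(x)v(x)\chi_B(y,z)\big]\,dy\,dz .
\end{equation}
Put $\|u\|_*=\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}+\|u\|_{L^2}$. By the mean
value theorem on $B$ and the Cauchy--Schwarz inequality off $B$, the integral
of the absolute value of the integrand is at most $C\|u\|_*\|v\|_*$ for every
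$x$. In particular,
\begin{equation}\label{crude}
\sup_x|T(u,v)(x)|\le C\|u\|_*\|v\|_* .
\end{equation}

\begin{prop}\label{point}
Let $k\in\Z$ and let $u,v$ be Schwartz functions with spectra in
$\{|\xi|\le2^{k+3}\}$. Then, at every point of $\R^n$,
$$
|T(u,v)|\le C\,(\M u+A_ku)\,\M_rv .
$$
\end{prop}

\begin{proof}
The operators $T$, $\M$, $\M_r$ commute with dilations, and
$A_ku(x)=A_0[u(2^{-k}\cdot)](2^kx)$. We may therefore assume that $k=0$.

Fix a Schwartz function $\eta$ with $\wh\eta(\xi)=1$ for $|\xi|\le8$. Then
$u(x-y)=\int\eta(w-y)u(x-w)\,dw$, and for $|y|\le1$ both $\eta(w-y)$ and
$\nabla\eta(w-y)$ are bounded by $C(1+|w|)^{-n-1}$. By \eqref{maj},
\begin{equation}\label{bern}
|u(x-y)|+|\nabla u(x-y)|\le C\,\M u(x)\qquad\text{for }|y|\le1,
\end{equation}
and the same holds for $v$. We split the integral \eqref{abs} into three
regions.

\smallskip
(i) \emph{The ball $B$.} By \eqref{bern} the bracket in \eqref{abs} is bounded
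by $C|(y,z)|\,\M u(x)\M v(x)$. Since $|(y,z)|^{1-2n}$ is integrable on $B$, this
region contributes at most $C\,\M u(x)\M v(x)$.

\smallskip
(ii) \emph{The set $\{|z|\le1\}\setminus B$.} Here
$|K(y,z)|\le C(1+|y|)^{-2n}$, and $|v(x-z)|\le C\,\M v(x)$ by \eqref{bern}. By
\eqref{maj} the contribution is again at most $C\,\M u(x)\M v(x)$.

\smallskip
(iii) \emph{The set $\{|z|>1\}$.} Put $z=t\theta$. We have
$dz=t^{n-1}dt\,d\theta$ and
$K(y,t\theta)=t^{-2n}K(y/t,\theta)=t^{-n}\phi^\theta_t(y)$. So, as stated in
\eqref{polar}, the contribution equals
$$
\int_{\Sp^{n-1}}\int_1^\infty(\phi^\theta_t*u)(x)\,
\frac{v(x-t\theta)}{t}\,dt\,d\theta .
$$
By H\"older's inequality with exponents $s$ and $r$ for the measure
$dt\,d\theta=|z|^{1-n}dz$, its absolute value is at most
$$
A_0u(x)\Big(\int_{|z|>1}\frac{|v(x-z)|^r}{|z|^{n+r-1}}\,dz\Big)^{1/r}
\le C\,A_0u(x)\,\M_rv(x).
$$
The last step is \eqref{maj}, which applies because $n+r-1>n$.

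\smallskip
Adding the three bounds and using $\M v\le\M_rv$ proves the proposition.
\end{proof}

\section{The diagonal and off-diagonal parts}\label{S4}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $r$ with $1<r<\min(p_1,p_1',p_2,p_2')$. Then $p_1$, $p_2$, and $2$ all
lie in $(r,s)$. Set
$$
a_k=\M\De_kf+A_k\De_kf,\qquad Gf=\Big(\sum_ka_k^2\Big)^{1/2}.
$$
By (A) and Proposition \ref{square},
\begin{equation}\label{Gbound}
\|Gf\|_{L^q}\le C\|f\|_{L^q}\qquad\text{for }r<q<s .
\end{equation}

Suppose first that the spectra of $f$ and $g$ are compact and do not contain
the origin. Then $f=\sum_k\De_kf$ and $g=\sum_k\De_kg$ are finite sums, and
$T(f,g)=\Pi_1+\Pi_2+\Pi_3$, where
\begin{gather*}
\Pi_1=\sum_{|j|\le2}\sum_kT(\De_kf,\De_{k+j}g),\\
\Pi_2=\sum_kT(\De_kf,S_{k-3}g),\qquad
\Pi_3=\sum_kT(S_{k-3}f,\De_kg).
\end{gather*}

\smallskip
\emph{The diagonal part.} Proposition \ref{point} and the Cauchy--Schwarz
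inequality give
$$
|\Pi_1|\le C\sum_{|j|\le2}\sum_ka_k\,\M_r\De_{k+j}g
\le C\,Gf\,\Big(\sum_k(\M_r\De_kg)^2\Big)^{1/2}.
$$
H\"older's inequality, which is also valid when $p<1$, together with
\eqref{Gbound} and (A), yields
$\|\Pi_1\|_{L^p}\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}$.

\smallskip
\emph{The off-diagonal parts.} Let $F_k=T(\De_kf,S_{k-3}g)$ and
$g^*=\sup_k\M_rS_kg$. By Proposition \ref{point},
$$
|F_k|\le C\,a_k\,g^* .
$$
We check the hypotheses of (C). The function $g^*$ is bounded and $a_k\in L^2$
by \eqref{Gbound}, so $F_k\in L^2$. Take $u=\De_kf$ and $v=S_{k-3}g$ in
\eqref{abs}. For fixed $(y,z)$, the bracket is a Schwartz function of $x$ with
spectrum in
$$
\{2^{k-1}\le|\xi|\le2^{k+1}\}+\{|\xi|\le2^{k-2}\}
\subset\{2^{k-2}\le|\xi|\le2^{k+2}\}.
$$
By Fubini's theorem, $\int F_k\wh\psi\,dx=0$ for every test function $\psi$
supported outside this annulus, so the annulus contains the spectrum of $F_k$.
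Now (C), H\"older's inequality, \eqref{Gbound}, and (A) give
$$
\|\Pi_2\|_{L^p}\le C\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_{L^p}
\le C\|Gf\|_{L^{p_1}}\|g^*\|_{L^{p_2}}\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}.
$$
The sum $\Pi_3$ takes the form of $\Pi_2$ when we replace $\Om(y,z)$ by
$\Om(z,y)$ and exchange $(f,p_1)$ with $(g,p_2)$, so it obeys the same bound.

\smallskip
Finally, let $f,g$ be arbitrary Schwartz functions. The case just proved
applies to $f_N=S_Nf-S_{-N}f$ and $g_N=S_Ng-S_{-N}g$. Since the operators $S_k$
are uniformly bounded on $L^{p_1}$ and $L^{p_2}$,
$$
\|T(f_N,g_N)\|_{L^p}\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}\qquad\text{for all }N\ge1.
$$
By dominated convergence, $(1+|\xi|)(\wh{f_N}-\wh f\,)\to0$ in $L^1$ and in
$L^2$. Hence $\|f_N-f\|_*\to0$, and likewise $\|g_N-g\|_*\to0$. By
\eqref{crude}, $T(f_N,g_N)\to T(f,g)$ pointwise, and Fatou's lemma finishes the
proof.
\end{proof}

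\begin{rmk}
The boundedness of $\Om$ is what allows us to dominate integrals against $K$
and its slices by $\M$. The argument as written does not recover the further
results for unbounded $\Om$ in \cite{GHH,GHS,HP,DS,BS,DX,Cen}.
\end{rmk}

\end{document}
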